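\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{\bf Nondegeneracy of Gap Solitons and Multi-bump Solutions at Every
Frequency for Strongly Indefinite Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:} Multi-bump solutions of the periodic equation
$$-\Delta u+V(x)u-\lambda u=f(x,u),\quad u\in H^1(\R^N),$$
with $\lambda$ in a spectral gap, are usually obtained by assuming that some
solutions are isolated. We prove a Kupka--Smale type theorem which removes this
assumption for a generic potential, in every dimension. The lattice and the
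nonlinearity are fixed. The nonlinearity is analytic for $t\ne0$ and need not be
odd or monotone. For a generic $V$ and for \emph{every} $\lambda$ outside the
spectrum, all solutions, of any energy and any nodal structure, are nondegenerate,
with at most one exception up to symmetry. Under the usual superlinearity
conditions there are then solutions with any finite or infinite number of bumps at
every frequency of every gap. The potentials for which this fails form a set of
infinite codimension. For one-dimensional layered Kerr media we prove, with no
genericity assumption, that every solution is isolated.

\medskip\noindent{\bf Key words:} semilinear Schr\"odinger equation, gap solitons,
multi-bump solutions, transversality.\\
Mathematics Subject Classification: 35J61, 35J20, 37C20, 37C29.}

\section{Introduction and main results}

We study the equation
\begin{equation}\label{eq}
-\Delta u+V(x)u=f(x,u),\quad u\in H^1(\R^N),\quad N\ge1,
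\end{equation}
where $V\in L^\infty(\T)$ is real and $\T=\R^N/\Z^N$. A frequency $\lambda$ is
included by writing $V-\lambda$ for $V$. We call $V$ \emph{admissible} if
$0\notin\sigma(-\Delta+V)$. When $0$ lies in a bounded gap of the spectrum, the
problem is strongly indefinite and its nontrivial solutions are called gap
solitons. The real Carath\'eodory function $f$ is $\Z^N$-periodic in $x$ and
vanishes at $t=0$. We use the following conditions.

\begin{description}
\item[$(\mathbf f_1)$.] There is $p>3$ with the following property. For every
$M>0$ there are $\theta,C>0$ such that, for a.e.\ $x$, the function $f(x,\cdot)$
extends holomorphically to $\{\pm z:0<|z|<M,\ |\arg z|<\theta\}$ and satisfies
$|f(x,z)|\le C|z|^{p-1}$ there.

\item[$(\mathbf f_2)$.] There is an open ball $B\subset(0,1)^N$ such that
$h(x)=\lim_{t\to0}f(x,t)/(|t|^{p-2}t)$ exists and is nonzero for a.e.\ $x\in B$.
Either $f$ is odd in $t$, or for each $x$ in a subset of $B$ of positive measure
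we have $f(x,t)+f(x,-t)\ne0$ for all small $t\neq0$.

\item[$(\mathbf f_3)$.] $|f_t|\le C(|t|^{q_1-2}+|t|^{q_2-2})$ for some
$2<q_1<q_2<2^*$, and $0<\gamma F(x,t)\le tf(x,t)$ for $t\ne0$ and some
$\gamma>2$. Here $F(x,t)=\int_0^tf(x,s)\,ds$, and $2^*$ is the critical Sobolev
exponent.
\end{description}

Conditions $(\mathbf f_1)$ and $(\mathbf f_2)$ impose no sign, no growth at
infinity and no regularity in $x$. Let $h\in L^\infty(\T)$ be nonzero a.e.\ in some
ball. Then they hold for $h(x)|t|^{p-2}t$ with $p>3$, in particular for the Kerr
nonlinearity $h(x)t^3$. They also hold for $h(x)g(t)$, where $g$ is any real
analytic function with $g'(0)=0$ and $tg(t)>0$ for $t\ne0$. All three conditions
can be met in every dimension, for instance by $t^3(1+t^2)^{-s}$ with $0\le s<1$
and $4-2s<2^*$.

By a solution of \eqref{eq} we mean a bounded one. Under $(\mathbf f_3)$
boundedness is automatic. Two solutions are \emph{equivalent} if they differ by a
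translation in $\Z^N$ and, when $f$ is odd, possibly by a sign. A solution $u$ is
\emph{nondegenerate} if
$$A_u=-\Delta+V-f_t(x,u)$$
has trivial kernel in $H^2(\R^N)$. The \emph{total nullity} of an admissible
potential is
$$\mathbf n(V)=\sum_{[u]}\dim\ker A_u\in\{0,1,\dots,\infty\},$$
where the sum runs over all equivalence classes of solutions, with no bound on the
energy.

\begin{definition}
Fix $r=N+2$, and let $\mathcal T_K$ be the space of real trigonometric polynomials
of degree at most $K$. A closed set $Z\subset L^r(\T)$ is \emph{thin} if, for some
$K$, it meets every translate of $\mathcal T_K$ in a Lebesgue null set. A set is
\emph{negligible} if it is covered by countably many thin sets.
\end{definition}

A negligible set is meager in each of $L^\infty(\T)$, $C^k(\T)$ and
$C^\infty(\T)$, and in the Banach spaces of potentials analytic in a strip. By
Fubini's theorem, it also has probability zero for every random Fourier series with
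independent, absolutely continuous real coefficients. Our main results are the
following.

\begin{Theorem}\label{T1}
Assume $(\mathbf f_1)$ and $(\mathbf f_2)$. Let $\mathcal F\subset L^\infty(\T)$ be
a subspace of finite dimension $d\ge0$. Then every $V\in L^\infty(\T)$ outside a
negligible set satisfies
$$\mathbf n(V+W)<\max\{2d,1\}\quad\text{for all $W\in\mathcal F$ such that $V+W$ is
admissible.}$$
In particular, outside a negligible set of potentials:
\begin{description}
\item[(1).] if $V$ is admissible, all solutions of \eqref{eq} are nondegenerate;
\item[(2).] for every $\lambda\notin\sigma(-\Delta+V)$, the equation with potential
$V-\lambda$ has at most one class of degenerate solutions, and the kernel at such a
solution is one-dimensional.
\end{description}
\end{Theorem}

We say that a solution $u\ne0$ \emph{generates multi-bump solutions} if for every
$\epsilon>0$ there is $D>0$ with the following property. For every set
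$S\subset\Z^N$, finite or infinite, whose points are at mutual distance at least
$D$, the differential equation has a bounded solution $u_S$ with
\begin{equation}\label{bumps}
\Big\|u_S-\sum_{k\in S}u(\cdot-k)\Big\|_{\infty}\le\epsilon,\qquad
\Big\|u_S-\sum_{k\in S}u(\cdot-k)\Big\|_{H^1}\le\epsilon\sqrt{m}
\ \text{ if }\ \#S=m<\infty .
\end{equation}

\begin{Theorem}\label{T2}
Assume $(\mathbf f_1)$--$(\mathbf f_3)$, and let $\mathcal F\subset L^\infty(\T)$
be a finite-dimensional subspace. For every $V\in L^\infty(\T)$ outside a
negligible set, and every $W\in\mathcal F$ such that $0$ lies in a bounded gap of
$\sigma(-\Delta+V+W)$, the equation with potential $V+W$ has infinitely many
inequivalent nondegenerate nontrivial solutions. Each of them generates multi-bump
solutions. In particular, there are infinitely many inequivalent $m$-bump solutions
for every $m\ge2$, and there are solutions of arbitrarily large energy.
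\end{Theorem}

Taking for $\mathcal F$ the constants, we obtain multi-bump solutions at all
frequencies of all gaps simultaneously. Since $\mathcal F$ is arbitrary, the
potentials without multi-bump solutions are missed by a generic translate of any
finite-dimensional space. This is what we mean by infinite codimension.

For layered media, the classical model for gap solitons, there are no exceptional
potentials.

\begin{Theorem}\label{T3}
Let $N=1$ and $f(x,t)=h(x)t^3$. Let $V$ and $h$ be $1$-periodic step functions, not
both constant, with $h$ nowhere zero and $V$ admissible. Then every solution of
\eqref{eq} is isolated in $H^1(\R)$. If $h>0$, there are infinitely many
inequivalent $m$-bump solutions for every $m\ge2$.
\end{Theorem}

Equation \eqref{eq} describes standing waves in photonic crystals and optical
lattices; see \cite{P}. Variational gluing goes back to S\'er\'e \cite{S} for
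Hamiltonian systems, and to Coti Zelati and Rabinowitz \cite{CR} for \eqref{eq}
with a positive definite linear part. In a spectral gap, multi-bump solutions were
constructed by Alama and Li \cite{AL} and by Ackermann \cite{A} for convex $F$.
Kryszewski and Szulkin \cite{KS} found infinitely many solutions for odd $f$. Chen
\cite{C} proved this without oddness or convexity, and obtained multi-bump solutions
under the condition that only finitely many translation classes of solutions lie
below a certain level.

All these gluing theorems assume finiteness or isolation of some set of solutions.
The unconditional multiplicity theorems allow the infinitely many solutions to form
a single continuum at one energy level. Nondegeneracy has been checked in
perturbative regimes such as the semiclassical limit; see \cite{AW} and its
references. Alessio, Caldiroli and Montecchiari \cite{ACM} proved a generic
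multiplicity theorem in the positive definite case, with perturbations that are not
confined to a fixed period. We know of no earlier theorem giving generic
nondegeneracy of gap solitons for a fixed lattice and a fixed nonlinearity.

On a bounded domain, generic nondegeneracy follows from the Sard--Smale theorem, as
in \cite{ST}. The reason is that $u\phi\not\equiv0$ whenever $u\neq0$ and
$0\ne\phi\in\ker A_u$. A periodic perturbation of $V$ only detects the periodization
\begin{equation}\label{per}
\sum_{k\in\Z^N}u(x+k)\phi(x+k),
\end{equation}
and unique continuation does not prevent this sum from vanishing. We do not prove
that it never vanishes. We prove that its vanishing imposes infinitely many
independent conditions on $V$. Otherwise the linearized identity would survive
rapidly oscillating perturbations of $V$. The third term of the response to such a
perturbation contains the nonlinearity, and it forces \eqref{per} to vanish with
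$|u|^{p-2}u$ in place of $u$. Repeating the argument gives the same for all powers
$|u|^{j(p-2)}u$. These powers separate the cells of the lattice, so $\phi=0$.

The use of infinite rank in place of surjectivity, tested by oscillating functions,
is due to Henry \cite{H}. A related rank condition occurs in Wendl's work on
transversality with symmetry \cite{W}. The iteration resembles the saturation
method of control theory \cite{AS}. Gluing nondegenerate solutions is a classical
shadowing argument \cite{An}. The proof of Theorem \ref{T3} is modeled on Ushiki's
theorem for entire maps \cite{U}; the new point there is the treatment of poles.
Our method does not cover $2<p\le3$ or general $C^1$ nonlinearities, and for
$N\ge2$ it does not decide whether a given potential is exceptional.

Section 2 studies periodized products, and Section 3 proves the infinite rank
property. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Theorem
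\ref{T3} in Section 5. Section 6 contains the proofs of four technical lemmas.

\medskip\noindent{\bf Notation.} Integrals without a domain are taken over $\R^N$,
and $\|\cdot\|_s$ is the norm of $L^s(\R^N)$. Functions on $\T$ are identified with
periodic functions on $\R^N$. The bounded operator $P:L^1(\R^N)\to L^1(B)$ is
defined by $Pv(x)=\sum_{k\in\Z^N}v(x+k)$. The corank of a Fredholm operator is the
codimension of its range.

\section{Periodized products}

In Sections 2--4 we assume $(\mathbf f_1)$ and $(\mathbf f_2)$. Put
$$\mathcal P=L^r(\T),\qquad X=H^2(\R^N)\cap W^{2,r}(\R^N),\qquad
Y=L^2(\R^N)\cap L^r(\R^N).$$
These spaces are separable. Elements of $X$ tend to zero at infinity and have
bounded, uniformly H\"older continuous gradients. The Sobolev inequalities on unit
cubes show that $(V,u)\mapsto Vu$ is bounded from $\mathcal P\times X$ to $Y$.

Cauchy's estimates give $|\partial_t^lf|\le C_l|t|^{p-1-l}$ for bounded $t\neq0$.
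Since $p>3$, the function $f_{tt}$ is locally H\"older continuous in $t$, uniformly
in $x$. Hence $u\mapsto f(x,u)$ is a $C^2$ map from $X$ to $Y$.

We use two known facts about $-\Delta+U$, where $U\in L^\infty(\R^N)$ is real.
\begin{description}
\item[(G).] If $0\notin\sigma(-\Delta+U)$, the inverse has an integral kernel
bounded in absolute value by $\Gamma(x-y)$, where
$\int\Gamma(x)e^{\kappa|x|}dx<\infty$ for some $\kappa>0$ \cite[Section B.7]{Si}.
\item[(U).] A nonzero solution of $-\Delta v+Uv=0$ in $\R^N$ vanishes only on a null
set. This follows from \cite{FG} and strong unique continuation.
\end{description}

Let $V$ be admissible. By (G) and elliptic regularity, $-\Delta+V:X\to Y$ is an
isomorphism, and solutions $u$ and elements of $\ker A_u$ belong to $X$.
Multiplication by $f_t(x,u)$ is compact from $X$ to $Y$ and from $H^2$ to $L^2$.
So $A_u$ is Fredholm of index zero in both settings, and its range consists of the
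functions that are $L^2$-orthogonal to $\ker A_u$.

For $\mathbf u=(u^1,\dots,u^n)$ and $\boldsymbol\phi=(\phi^1,\dots,\phi^n)$ in $X^n$,
and a function $g(x,t)$, set
$$\rho_g(\mathbf u,\boldsymbol\phi)=P\sum_{i=1}^n g(x,u^i)\phi^i .$$
We take $g$ in the countable family $\mathcal G$ consisting of the functions
\begin{equation}\label{family}
\gamma_j(t)=|t|^{j(p-2)}t,\qquad g_{j,0}=\partial_t(\gamma_j\tilde f),\qquad
g_{j,l+1}=\partial_t(tg_{j,l})\qquad(j,l\ge0),
\end{equation}
where
$$\tilde f=tf_t-\Big(1-\frac4N\Big)f.$$
Apart from $\gamma_0(t)=t$, all of them satisfy $(\mathbf f_1)$. Therefore each
$\rho_g:X^{2n}\to L^1(B)$ is of class $C^1$.

\begin{lemma}\label{dilate}
If $\rho_{g_{j,l}}(\mathbf u,\boldsymbol\phi)=0$ for all $l\ge0$, then
$\rho_{\gamma_{j+1}}(\mathbf u,\boldsymbol\phi)=0$.
\end{lemma}

\begin{proof}
For $\alpha=(i,k)$ write $u_\alpha=u^i(\cdot+k)$ and $\phi_\alpha=\phi^i(\cdot+k)$.
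For a.e.\ $x\in B$ we have $\sum_\alpha|u_\alpha(x)\phi_\alpha(x)|<\infty$. Fix such
an $x$ and put
$$\Theta(\tau)=e^\tau\sum_\alpha g_{j,0}(x,e^\tau u_\alpha(x))\phi_\alpha(x).$$
By $(\mathbf f_1)$ the series converges uniformly in a complex neighborhood of each
compact interval. So $\Theta$ is real analytic on $\R$. Its $l$th derivative at $0$
is $\rho_{g_{j,l}}(x)$. Hence $\Theta\equiv0$ for a.e.\ $x\in B$.

By Vitali's theorem, the asymptotic relation in $(\mathbf f_2)$ holds in a smaller
sector and may be differentiated. Thus
$$\lim_{t\to0}\frac{g_{j,0}(x,t)}{\gamma_{j+1}(t)}=c_jh(x),\qquad
c_j=\big((j+1)(p-2)+2\big)\Big(p-2+\frac4N\Big)>0,$$
and the quotient is bounded for bounded $t$. Divide $\Theta(\tau)$ by
$e^{((j+1)(p-2)+2)\tau}$ and let $\tau\to-\infty$. Dominated convergence gives
$c_jh(x)\rho_{\gamma_{j+1}}(x)=0$.
\end{proof}

\begin{lemma}\label{separate}
Let $u^1,\dots,u^n$ be pairwise inequivalent nontrivial solutions for an admissible
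potential, and let $\phi^i\in\ker A_{u^i}$. If
$\rho_{\gamma_j}(\mathbf u,\boldsymbol\phi)=0$ for all $j\ge0$, then
$\boldsymbol\phi=0$.
\end{lemma}

\begin{proof}
For a.e.\ $x\in B$, the finite signed measure
\begin{equation}\label{measure}
\sum_\alpha u_\alpha(x)\phi_\alpha(x)\,\delta_{|u_\alpha(x)|^{p-2}}
\end{equation}
has compact support and all its moments vanish. So it is zero.

The functions $u_\alpha$, and $u_\alpha-u_\beta$ for $\alpha\ne\beta$, are nonzero
solutions of linear Schr\"odinger equations with bounded potentials. By (U), for
a.e.\ $x$ the numbers $u_\alpha(x)$ are nonzero and pairwise distinct.

If $f$ is odd, (U) also applies to $u_\alpha+u_\beta$. The atoms in \eqref{measure}
are then distinct, and $\phi_\alpha=0$ a.e.\ in $B$ for all $\alpha$. By (U),
$\boldsymbol\phi=0$.

Now let $f$ not be odd, and let $B'\subset B$ be the set of positive measure in
$(\mathbf f_2)$. Almost everywhere on $\{u_\alpha+u_\beta=0\}$ we have
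$\Delta(u_\alpha+u_\beta)=0$, and hence $f(x,u_\alpha)+f(x,-u_\alpha)=0$. Since
$u^i(x+k)\to0$ as $|k|\to\infty$, for a.e.\ $x\in B'$ this can happen for only
finitely many $\alpha$. Every other $\alpha$ has an atom of its own in
\eqref{measure}. Therefore, for a.e.\ $x\in B'$, we have $\phi^i(x+k)=0$ for all
large $|k|$. If $\phi^i\ne0$, this contradicts (U).
\end{proof}

\section{Rapidly oscillating perturbations}

Fix a coordinate direction $\mu\in\{1,\dots,N\}$. For $\omega\in2\pi\mathbb N$ let
$$e_\omega(x)=e^{\mathrm i\omega x_\mu},\qquad
m_\omega(\eta)=\frac1{1+|\eta|^2+2\omega\eta_\mu+\omega^2},\qquad
D_\mu=\Delta-4\partial_\mu^2 .$$
Thus $m_\omega$ is the symbol of $\bar e_\omega(1-\Delta)^{-1}e_\omega$. Because the
coefficients are only measurable, the frequencies must be selected. A sequence
$\omega\to\infty$ in $2\pi\mathbb N$ is \emph{good} for a function $a$ if, along it,
$$\varepsilon_\omega(a):=\omega^4\int_{|\eta|\ge\omega/2}
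m_\omega(\eta)|\hat a(\eta)|^2d\eta\to0 .$$
The next three lemmas are proved in the Appendix.

\begin{lemma}\label{good}
For any countable subset of $H^{3/2}(\R^N)$ there is a sequence which is good for
all its elements.
\end{lemma}

\begin{lemma}\label{reg}
If $u,\psi\in X$, and $s=0$ or $s>1$, then $|u|^s\psi\in H^{3/2}(\R^N)$.
\end{lemma}

\begin{lemma}\label{response}
Let $U$ be real and bounded, and let $A=-\Delta+U:H^2\to L^2$ be Fredholm. Let
$\mathcal A\subset H^2(\R^N;\C)$ be a finite-dimensional subspace, and let $\omega$
run through a sequence which is good for a basis of $\mathcal A$. Suppose that
$v_\omega\in H^2$ is $L^2$-orthogonal to $\ker A$ and that
$$Av_\omega=e_\omega(a_\omega+\omega^{-2}c_\omega),\qquad
a_\omega\to a\text{ in }\mathcal A,\qquad c_\omega\to c\text{ in }L^2 .$$
\begin{description}
\item[(1).] $\omega^2\bar e_\omega v_\omega\to a$ in $L^2$.
\item[(2).] If the sequence is also good for a real function $b\in H^{3/2}$, then
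$$\int v_\omega\bar e_\omega b=\frac1{\omega^{2}}\int a_\omega b
+\frac{2\mathrm i}{\omega^{3}}\int(\partial_\mu a_\omega)b
+\frac1{\omega^{4}}\int(D_\mu a-Ua+c)b+o(\omega^{-4}).$$
\end{description}
\end{lemma}

Let $V$ be admissible, let $u^1,\dots,u^n$ be solutions, and let
$\phi^i\in\ker A_{u^i}$. Denote by $T$ the space of all
$(\dot V,\dot{\mathbf u},\dot{\boldsymbol\phi})\in\mathcal P\times X^{2n}$ which
solve the linearized system
\begin{equation}\label{lin}
A_{u^i}\dot u^i=-\dot Vu^i,\qquad
A_{u^i}\dot\phi^i=-\dot V\phi^i+f_{tt}(x,u^i)\phi^i\dot u^i\qquad(1\le i\le n).
\end{equation}
The differential of $\rho_g$ defines a linear map
$$\dot\rho_g:T\to L^1(B),\qquad
\dot\rho_g=P\sum_i\big(g_t(x,u^i)\phi^i\dot u^i+g(x,u^i)\dot\phi^i\big).$$
The following lemma is the main step of the paper. All $\rho_g$ are evaluated at
$(\mathbf u,\boldsymbol\phi)$.

\begin{lemma}\label{key}
Let $g\in\mathcal G$, and suppose that $\dot\rho_g$ has finite rank.
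\begin{description}
\item[(1).] If $g=g_{j,l}$, then $\rho_{g_{j,l+1}}=0$.
\item[(2).] If $g=\gamma_j$ and $\rho_{\gamma_j}=0$, then $\rho_{g_{j,0}}=0$.
\end{description}
\end{lemma}

\begin{proof}
{\bf Step 1.} We choose the perturbations. Extend \eqref{lin} and $\dot\rho_g$
linearly to complex functions. Consider those $\dot V\in L^\infty(\T;\C)$ for which
\eqref{lin} has a solution with $\dot u^i,\dot\phi^i\perp\ker A_{u^i}$ and
$\dot\rho_g=0$. By the Fredholm alternative and the hypothesis, they form a subspace
$\mathcal W$ of finite codimension.

Fix a finite-dimensional space $\mathcal S$ of complex trigonometric polynomials
whose dimension exceeds this codimension, and fix $\mu$. For each $\omega$ there is
$w_\omega\in\mathcal S$ of norm one with $\dot V=-e_\omega w_\omega\in\mathcal W$.
Let $\dot u^i_\omega,\dot\phi^i_\omega$ be the corresponding solutions of
\eqref{lin}.

Let $\mathcal Z$ be a countable, uniformly dense set of real functions in
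$C_c^\infty(B)$, extended periodically. By Lemmas \ref{good} and \ref{reg}, there is
a sequence which is good for bases of $\mathcal Su^i$ and $\mathcal S\phi^i$, and
for all the functions $\zeta\gamma_j'(u^i)\phi^i$ and $\zeta\gamma_j(u^i)$ with
$\zeta\in\mathcal Z$. Along a subsequence, $w_\omega\to w$. The limit is a nonzero
trigonometric polynomial, so $w\ne0$ a.e.

Lemma \ref{response} applies to $\dot u^i_\omega$ with $a_\omega=w_\omega u^i$ and
$c=0$, and gives $\omega^2\bar e_\omega\dot u^i_\omega\to wu^i$ in $L^2$.
Consequently it applies to $\dot\phi^i_\omega$ with
$$a_\omega=w_\omega\phi^i,\qquad c=wf_{tt}(x,u^i)u^i\phi^i .$$
In both cases $U=V-f_t(x,u^i)$.

\medskip\noindent{\bf Step 2.} By Lemma \ref{response}(1),
$$0=\omega^2\bar e_\omega\dot\rho_g\longrightarrow
w\,P\sum_i\big(u^ig_t(x,u^i)+g(x,u^i)\big)\phi^i\quad\text{in }L^1(B).$$
This proves (1).

\medskip\noindent{\bf Step 3.} Let $g=\gamma_j$ and $s=j(p-2)$, so that
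$tg'+g=(s+2)g$. From now on we omit the index $i$. Every expression is summed over
$i$, and $f$, $g$ and their derivatives are evaluated at $u^i$. For
$\zeta\in\mathcal Z$ we have
\begin{equation}\label{tested}
0=\int_B\dot\rho_g\,\bar e_\omega\zeta
=\int\dot u_\omega\bar e_\omega\,\zeta g'\phi
+\int\dot\phi_\omega\bar e_\omega\,\zeta g .
\end{equation}

Put $\Xi=g\phi\in W^{1,1}(\R^N)$. By hypothesis $P\Xi=0$ in $B$, and so
$P\nabla\Xi=0$ in $B$. Hence any combination of $\Xi$ and its first derivatives,
with bounded periodic coefficients, has integral zero against $\zeta$. For a smooth
periodic function $y$ we have
\begin{align*}
(yu)g'\phi+(y\phi)g&=(s+2)y\,\Xi,\\
\partial_\mu(yu)g'\phi+\partial_\mu(y\phi)g
&=(s+2)\Xi\,\partial_\mu y+y\,\partial_\mu\Xi,\\
D_\mu(yu)g'\phi+D_\mu(y\phi)g
&=y\,(g'\phi D_\mu u+gD_\mu\phi)+(s+2)\Xi D_\mu y\\
&\quad+2\nabla y\cdot\nabla\Xi-8\,\partial_\mu y\,\partial_\mu\Xi .
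\end{align*}

Expand \eqref{tested} by Lemma \ref{response}(2). By the first two identities with
$y=w_\omega$, the terms of order $\omega^{-2}$ and $\omega^{-3}$ vanish exactly for
each $\omega$. So the coefficient of $\omega^{-4}$ is zero. Its part containing $V$
is $-(s+2)\int\zeta wV\Xi=0$. By the third identity, what remains is
$\int_B\zeta w\,\sigma_\mu=0$, where
$$\sigma_\mu=P\big[g'\phi D_\mu u+gD_\mu\phi+f_t(ug'+g)\phi+f_{tt}ug\phi\big].$$
Since $\zeta\in\mathcal Z$ is arbitrary and $w\ne0$ a.e., we get $\sigma_\mu=0$.

\medskip\noindent{\bf Step 4.} This holds for each $\mu$, and the average of the
operators $D_\mu$ is $(1-4/N)\Delta$. Substitute $\Delta u=Vu-f$ and
$\Delta\phi=(V-f_t)\phi$. The terms containing $V$ again give a multiple of
$VP\Xi=0$. We obtain
$$P\Big[\Big(-\Big(1-\frac4N\Big)(g'f+gf_t)+f_t(ug'+g)+f_{tt}ug\Big)\phi\Big]=0 .$$
The coefficient of $\phi$ is $\partial_t(g\tilde f)=g_{j,0}$, evaluated at $u$. This
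proves (2).
\end{proof}

\begin{definition}
A \emph{resonance} for an admissible potential is a pair
$(\mathbf u,\boldsymbol\phi)\in X^{2n}$, for some $n\geq1$, such that the $u^i$ are
pairwise inequivalent nontrivial solutions, $\phi^i\in\ker A_{u^i}$,
$\boldsymbol\phi\ne0$, and $P\sum_iu^i\phi^i=0$.
\end{definition}

\begin{lemma}\label{infrank}
At every resonance there is $g\in\mathcal G$ such that $\rho_g=0$ and $\dot\rho_g$
has infinite rank.
\end{lemma}

\begin{proof}
Suppose not. If $\rho_{\gamma_j}=0$, Lemma \ref{key}(2) gives $\rho_{g_{j,0}}=0$.
Lemma \ref{key}(1) then gives $\rho_{g_{j,l}}=0$ for all $l$, and Lemma \ref{dilate}
gives $\rho_{\gamma_{j+1}}=0$. Since $\rho_{\gamma_0}=0$, all $\rho_{\gamma_j}$
vanish. This contradicts Lemma \ref{separate}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We use Sard's theorem in the form of \cite[Theorem 3.4.3]{F}. For a $C^\nu$ map on
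an open subset of $\R^M$, and $0\le\ell<M$, the image of the set where the rank is
at most $\ell$ has zero Hausdorff measure of dimension $\ell+(M-\ell)/\nu$.

\begin{lemma}\label{sard}
Let $E_1,E_2$ be Banach spaces, and let $\Psi:\mathcal P\times E_1\to E_2$ be of
class $C^\nu$, $\nu\ge1$. Suppose that $\Psi(z_0)=0$, that $d\Psi(z_0)$ is onto, and
that the partial derivative $\partial_2\Psi(z_0)$ is Fredholm of index $\iota$. Let
$b\ge1$ be an integer with $\iota\le(\nu-1)b$. Then $z_0$ has a neighborhood
$\mathcal O$ such that
$$\{z\in\mathcal O:\Psi(z)=0,\ \operatorname{corank}\partial_2\Psi(z)\ge b\}$$
projects into a thin subset of $\mathcal P$.
\end{lemma}

\begin{proof}
Trigonometric polynomials are dense in $\mathcal P$. So for large $K$, the map
$d\Psi(z_0)$ sends $\mathcal T_K\times E_1$ onto $E_2$, and
$k=\dim\mathcal T_K>b+|\iota|$. Write $\mathcal P=\mathcal T_K\oplus\mathcal P'$
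with $\mathcal P'$ closed.

By the implicit function theorem, the zeros of $\Psi$ near $z_0$ are parametrized by
$(V',y)$ in a product of closed balls in $\mathcal P'\times\R^{k+\iota}$. Their
$\mathcal P$-component is $V'+\psi(V',y)$, where $\psi$ is a $C^\nu$ map into
$\mathcal T_K$. At these zeros $d\Psi$ is still onto from $\mathcal T_K\times E_1$,
so $\partial_y\psi$ and $\partial_2\Psi$ have the same corank. The projection in
question is therefore contained in
$$Z=\{V'+\psi(V',y):\operatorname{rank}\partial_y\psi(V',y)\le k-b\}.$$
This set is closed, because $y$ ranges over a compact set.

Fix $V'$. If $\iota<0$, the whole image of $\psi(V',\cdot)$ is null in
$\mathcal T_K$. If $\iota\ge0$, the corresponding slice of $Z$ is null by Sard's
theorem, because $k-b+(b+\iota)/\nu\le k$.
\end{proof}

\begin{lemma}\label{nores}
Let $\mathcal F\subset L^\infty(\T)$ have finite dimension $d$. The set
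$\mathcal E$ of those $V$ for which some admissible $V+W$, $W\in\mathcal F$, has a
resonance is negligible.
\end{lemma}

\begin{proof}
Fix $n$ and $g\in\mathcal G$, and put $E_1=\mathcal F\times X^{2n}$. Let
$\mathcal C_{n,g}$ be the set of
$(V,W,\mathbf u,\boldsymbol\phi)\in\mathcal P\times E_1$ such that $V+W$ is
admissible, $(\mathbf u,\boldsymbol\phi)$ is a resonance for it, $\rho_g=0$, and
$\dot\rho_g$ has infinite rank. By Lemma \ref{infrank}, the projections of these
countably many sets cover $\mathcal E$. By separability, it is enough to treat a
neighborhood of a point $z_0\in\mathcal C_{n,g}$.

The $C^1$ map $\Psi_0:\mathcal P\times E_1\to Y^{2n}$ with components
$$(-\Delta+V+W)u^i-f(x,u^i),\qquad(-\Delta+V+W-f_t(x,u^i))\phi^i$$
vanishes on $\mathcal C_{n,g}$. Its derivative in $(\mathbf u,\boldsymbol\phi)$ is
triangular with diagonal entries $A_{u^i}$. So $\partial_2\Psi_0(z_0)$ is Fredholm of
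index $d$, and the range $Y_0$ of $d\Psi_0(z_0)$ is closed and has a finite
codimension $c$. Let $\pi$ be a bounded projection onto $Y_0$.

The kernel of $d\Psi_0(z_0)$ contains $T$, on taking $\dot W=0$. Since $\dot\rho_g$
has infinite rank, there is a bounded linear map $\ell:L^1(B)\to\R^{d+c+1}$ such that
$\ell\circ\dot\rho_g$ is onto. Set
$$\Psi=(\pi\Psi_0,\ \ell\circ\rho_g):\mathcal P\times E_1\to Y_0\times\R^{d+c+1}.$$
Then $\Psi$ vanishes on $\mathcal C_{n,g}$, $d\Psi(z_0)$ is onto, and
$\partial_2\Psi(z_0)$ has index $-1$. In particular $\partial_2\Psi$ has corank at
least $1$ everywhere near $z_0$. Apply Lemma \ref{sard} with $\nu=b=1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.} For $n\ge1$ consider the $C^2$ map
$$\Psi:\mathcal P\times(\mathcal F\times X^n)\to Y^n,\qquad
\Psi(V,W,\mathbf u)=\big((-\Delta+V+W)u^i-f(x,u^i)\big)_{i=1}^n .$$
Let $\mathcal D_n$ be the set of its zeros for which $V\notin\mathcal E$, $V+W$ is
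admissible, the $u^i$ are nontrivial and pairwise inequivalent, and
$$\sum_i\dim\ker A_{u^i}\ge\max\{2d,1\}.$$
The zero solution is nondegenerate. So every potential that violates the theorem lies
in $\mathcal E$ or in the projection of some $\mathcal D_n$.

At a point of $\mathcal D_n$, the operator $\partial_2\Psi$ has index $d$ and corank
at least $b=\max\{d,1\}$. Moreover $d\Psi$ is onto. Indeed, a nonzero functional
annihilating its range would be given by some
$\boldsymbol\phi\in\prod_i\ker A_{u^i}$, $\boldsymbol\phi\neq0$, with
$\int\dot V\sum_iu^i\phi^i=0$ for all $\dot V\in\mathcal P$. Then
$(\mathbf u,\boldsymbol\phi)$ would be a resonance, contrary to $V\notin\mathcal E$.

By Lemma \ref{sard} with $\nu=2$, and separability, the projection of $\mathcal D_n$
is negligible. Statements (1) and (2) are the cases $\mathcal F=\{0\}$ and
$\mathcal F=\R$.\hfill$\Box$

\medskip
We also need the following shadowing lemma, which is proved in the Appendix.

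\begin{lemma}\label{glue}
If $V$ is admissible, every nondegenerate nontrivial solution generates multi-bump
solutions.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{T2}.} We use \cite[Theorem 1.1]{C}. It states
that if $f$ and $f_t$ are periodic Carath\'eodory functions satisfying
$(\mathbf f_3)$, and $0$ lies in a gap of the spectrum for a bounded periodic
potential, then there are infinitely many solutions modulo $\Z^N$.

For $V$ as in Theorem \ref{T1}, only finitely many of these classes are degenerate.
Lemma \ref{glue} applies to all the other nontrivial ones. Let $u$ be such a
solution. Its energy $J(u)=\int(\frac12uf(x,u)-F(x,u))$ is positive by
$(\mathbf f_3)$. Take $\#S=m\geq2$, and let $\epsilon\to0$ and the mutual distances in
$S$ tend to infinity. By \eqref{bumps} we obtain infinitely many inequivalent
$m$-bump solutions, and their energies tend to $mJ(u)$.\hfill$\Box$

\section{Proof of Theorem \ref{T3}}

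Let $x_j$, $j\in\Z$, be the jump points of $(V,h)$ in increasing order, with
$x_{j+n}=x_j+1$. On $(x_j,x_{j+1})$ the equation is $u''=V_ju-h_ju^3$, with first
integral
$$H_j(u,u')=u'^2-V_ju^2+\tfrac12h_ju^4 .$$
Its complex solutions are elliptic functions or their degenerations. They are
meromorphic on $\C$ and depend holomorphically on the initial data, as maps into the
Riemann sphere. Let $\Phi_j$ send the data $(u,u')(x_j)\in\C^2$ to
$(u,u')(x_{j+1})$. It is defined unless $x_{j+1}$ is a pole. It is injective and
locally biholomorphic, and it preserves $H_j$.

Since $V$ is admissible, the origin is a hyperbolic fixed point of the period map,
with real multipliers $\Lambda^{\pm1}$, $|\Lambda|>1$. Linearizing the period map on
its analytic unstable and stable curves gives germs of holomorphic embeddings
$z_j,\tilde z_j:(\C,0)\to(\C^2,0)$ with
\begin{equation}\label{germs}
\begin{gathered}
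z_{j+1}=\Phi_j\circ z_j,\qquad z_{j+n}(a)=z_j(\Lambda a),\\
\tilde z_{j+1}=\Phi_j\circ\tilde z_j,\qquad\tilde z_{j+n}(b)=\tilde z_j(b/\Lambda).
\end{gathered}
\end{equation}
On any fixed disc, $z_j$ is a bounded holomorphic embedding for $j\ll0$, and so is
$\tilde z_j$ for $j\gg0$.

Continue $z_j$ by applying the maps $\Phi_i$, $i<j$, and let $E_j$ be the set of
$a\in\C$ where one of these steps is undefined. By induction on each disc centered at
$0$, the set $E_j$ is closed and countable, and $z_j$ is an injective holomorphic
immersion of the connected set $\C\setminus E_j$. Moreover $z_{j+1}$ is meromorphic
there, and its set of poles is $E_{j+1}\setminus E_j$. Going backwards, we similarly
continue $\tilde z_j$ outside a closed countable set $\tilde E_j$.

\begin{lemma}\label{poles}
Every $a_0\in E_j\setminus E_{j-1}$ is a limit of points of $E_{j+1}\setminus E_j$.
\end{lemma}

\begin{proof}
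Write $z_j=(u,v)$. The function $u$ has a pole at $a_0$, while
$H_{j-1}(z_j)=H_{j-1}(z_{j-1})$ is holomorphic there. The difference $H_j-H_{j-1}$ is
a nonconstant polynomial in $u$. So $H_j(z_j(a))$ has a pole at $a_0$. On a
half-plane $\operatorname{Re}\kappa>\kappa_0$ we can therefore solve
$H_j(z_j(a))=\kappa^4$ by a holomorphic function $a(\kappa)\notin E_j$ which tends to
$a_0$ as $\kappa\to\infty$.

Write the solution in the $j$th layer with data $z_j(a(\kappa))$ as
$\kappa\,y(\kappa(x-x_j))$. Then
$$y'^2=1+V_j\kappa^{-2}y^2-\tfrac12h_jy^4 .$$
Since $h_j\ne0$, these curves compactify to a holomorphic family of smooth elliptic
curves near $\kappa^{-2}=0$. We can choose a period
$\varpi(\kappa)=\varpi_0+O(\kappa^{-2})$ of $y$ with $\operatorname{Re}\varpi_0>0$.

The initial point $(u/\kappa,v/\kappa^2)$ is given by Puiseux series in $1/\kappa$,
so it converges to a point of the compact limit curve. Integrating $dy/y'$ from the
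initial point to a point at infinity gives a pole $\sigma(\kappa)$ of $y$. It is
holomorphic in $\kappa$ and has a finite limit $\sigma_0$.

Let $\ell=x_{j+1}-x_j$, and let $m$ be a large integer. On the unit disc centered at
$(\sigma_0+m\varpi_0)/\ell$ we have
$\sigma(\kappa)+m\varpi(\kappa)=\sigma_0+m\varpi_0+o(1)$. By Rouch\'e's theorem, the
equation $\ell\kappa=\sigma(\kappa)+m\varpi(\kappa)$ has a root $\kappa_m$ in this
disc. The corresponding solution has a pole at $x_{j+1}$. Hence
$a(\kappa_m)\in E_{j+1}\setminus E_j$, and $a(\kappa_m)\to a_0$.
\end{proof}

\begin{lemma}\label{mobius}
If some solution of \eqref{eq} is not isolated, there is $c\ne0$ such that, for all
$j\ge0$, we have $z_j(a)=\tilde z_j(c/a)$ outside a polar set.
\end{lemma}

\begin{proof}
Let $\Omega$ be the open set of points of $\C\setminus E_0$ near which
$z_0=\tilde z_0\circ\beta$ for some holomorphic $\beta$ with values in
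$\C\setminus\tilde E_0$. Since $z_0$ and $\tilde z_0$ are injective, $\beta$ is
single-valued and injective on $\Omega$. Two embedded holomorphic discs with a
non-isolated intersection point coincide near that point. Therefore:
\begin{quote}
$(\dagger)$ if $z_0(a_m)=\tilde z_0(b_m)$, where $a_m\to a\notin E_0$, $a_m\ne a$ and
$b_m\to b\notin\tilde E_0$, then $a\in\Omega$.
\end{quote}
A sequence of distinct solutions that converges in $H^1$ converges uniformly. So its
parameters on the unstable and stable curves converge, and $(\dagger)$ gives
$\Omega\ne\emptyset$.

Let $a\in\partial\Omega\setminus E_0$. By $(\dagger)$, all cluster values of $\beta$
at $a$ lie in the countable compact set $\tilde E_0\cup\{\infty\}$. Let
$\{c_1,c_2,\dots\}$ be the image of this set under $b\mapsto1/b$. It is bounded,
because $0\notin\tilde E_0$. Thus $1/\beta$ is bounded near $a$ in $\Omega$.

As in Rad\'o's theorem, consider the function equal to
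$\sum_i2^{-i}\log|1/\beta-c_i|$ in $\Omega$ and to $-\infty$ elsewhere. In a small
disc around $a$ it is upper semicontinuous, subharmonic and not identically
$-\infty$. So $\C\setminus\Omega$ is polar near $a$. It follows that $\partial\Omega$
is polar.

Closed polar sets do not separate the plane and are removable for bounded holomorphic
functions \cite[Section 3.6]{R}. Hence $\C\setminus\Omega$ is polar. For
$a_1\in\Omega$, injectivity shows that $1/(\beta-\beta(a_1))$ is bounded away from
$a_1$. So $\beta$ extends to a rational function of degree one.

Applying the maps $\Phi_i$ gives $z_j=\tilde z_j\circ\beta$ on $\Omega\setminus E_j$
for $j\ge0$. The case $j=n$ and \eqref{germs} give
$\beta(\Lambda a)=\beta(a)/\Lambda$. Thus $\beta$ exchanges $0$ and $\infty$, and
$\beta(a)=c/a$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}.} Suppose that some solution is not isolated.
If $E_0$ were empty, Lemma \ref{mobius} would make $z_0$ a nonconstant entire map
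tending to $0$ at infinity, which is impossible. So there are $j$ and
$a_0\in E_j\setminus E_{j-1}$, and $a_0\ne0$.

By Lemma \ref{poles}, the disc $|a-a_0|<|a_0|/2$ contains a pole of $z_i$ for every
$i\ge j$. But for large $i$, the map $z_i(a)=\tilde z_i(c/a)$ is bounded on this
disc. This contradiction shows that all solutions are isolated.

For $h>0$ we use Ackermann's theorem for convex superquadratic $F$
\cite[Section 1]{A}, which includes $F=h(x)t^4/4$. It states that the least energy of
a nontrivial solution is attained, and that for an isolated solution $u$ of this
energy there is a solution close in $H^1$ to any sum of $m$ sufficiently separated
integer translates of $u$. This gives the last assertion.\hfill$\Box$

\begin{remark}
The condition that $h$ does not vanish is needed. Take $(V,h)=(1,1)$ on $(0,\frac12)$
and $(V,h)=(-4\pi^2,0)$ on $(\frac12,1)$. The period map is minus the
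time-$\frac12$ map of $u''=u-u^3$. Its multipliers are $-e^{\pm1/2}$, so $0$ lies in
a bounded gap. Every point of the figure-eight separatrix gives a solution of
\eqref{eq}. Conditions $(\mathbf f_1)$ and $(\mathbf f_2)$ hold and
$\mathbf n(V)=\infty$. Thus the exceptional set in Theorem \ref{T1} cannot be omitted,
even in a bounded gap.
\end{remark}

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{good}.} Since
$m_\omega(\eta)\le(1+(\eta_\mu+\omega)^2)^{-1}$, the sum
$\sum_{\omega\in2\pi\mathbb N}m_\omega(\eta)$ is bounded uniformly in $\eta$. Hence
$$\sum_\omega\frac{\varepsilon_\omega(a)}\omega
\le8\int|\eta|^3|\hat a(\eta)|^2\sum_\omega m_\omega(\eta)\,d\eta
\le C\|a\|_{H^{3/2}}^2 .$$
Normalize the given nonzero functions $a_1,a_2,\dots$ in $H^{3/2}$, and put
$\delta_\omega=\sum_l2^{-l}\varepsilon_\omega(a_l)$. Then
$\sum_\omega\delta_\omega/\omega<\infty$. So $\delta_\omega\to0$ along a
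sequence.\hfill$\Box$

\medskip\noindent{\bf Proof of Lemma \ref{reg}.} Let $s>1$ and $b=|u|^s\psi$. Then
$b\in H^1$, and $\nabla b$ is uniformly H\"older continuous with some exponent
$\alpha>0$.

For $0<\delta<1$ put $\chi(t)=(t^2+\delta)^{s/2}-\delta^{s/2}$. This function is
convex. On the range of $u$ it satisfies $|\chi'|\le C$ and $|\chi(t)|\le C|t|$,
uniformly in $\delta$. Integration by parts gives
$$\int\chi''(u)|\nabla u|^2|\psi|
=-\int\chi'(u)\big(|\psi|\Delta u+\nabla u\cdot\nabla|\psi|\big)\le C .$$
The other terms in the Hessian of $\chi(u)\psi$ are bounded in $L^1$ by the
Cauchy--Schwarz inequality. Letting $\delta\to0$, we obtain
$\|\nabla b(\cdot+y)-\nabla b\|_1\le C|y|$. Together with the H\"older bound this
gives
$$\|\nabla b(\cdot+y)-\nabla b\|_2^2\le C|y|^{1+\alpha}.$$
The left side is therefore integrable against $|y|^{-N-1}dy$, and
$\nabla b\in H^{1/2}$.\hfill$\Box$

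\medskip\noindent{\bf Proof of Lemma \ref{response}.} Let $R=(1-\Delta)^{-1}$ and
$q=U-1$. The function $\omega^2m_\omega$ tends pointwise to $1$ and is at most $4$
for $|\eta|\le\omega/2$. Also $m_\omega^2\le m_\omega$. Hence, if the sequence is
good for $y$,
\begin{equation}\label{lead}
\omega^2\bar e_\omega R(e_\omega y)\to y\quad\text{in }L^2 .
\end{equation}

(1). Let $\Pi$ be the $L^2$-projection onto $\ker A$. The self-adjoint operator
$A+\Pi$ is an isomorphism from $H^2$ to $L^2$. By duality,
$\|v\|_2\le C(\|RAv\|_2+\|\Pi v\|_2)$. Put
$v'_\omega=\omega^2(v_\omega-R(e_\omega a_\omega))$. By \eqref{lead}, with errors
measured in $L^2$,
$$Av'_\omega=e_\omega(c-qa)+o(1),\qquad\Pi v'_\omega=-\Pi(e_\omega a)+o(1).$$
For fixed $y\in L^2$ we have $R(e_\omega y)\to0$ by dominated convergence, and
$\Pi(e_\omega y)\to0$ by the Riemann--Lebesgue lemma. So $v'_\omega\to0$, and (1)
follows from \eqref{lead}.

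(2). The equation can be written as
$v_\omega=R(e_\omega a_\omega)+R(\omega^{-2}e_\omega c_\omega-qv_\omega)$. By (1) and
\eqref{lead} for $b$, the second term contributes
\begin{equation}\label{second}
\int(\omega^{-2}e_\omega c_\omega-qv_\omega)\overline{R(e_\omega b)}
=\omega^{-4}\int(c-qa)b+o(\omega^{-4}).
\end{equation}

For the first term, let $\vartheta=(2\omega\eta_\mu+1+|\eta|^2)/\omega^2$. Then,
pointwise in $\eta$,
$$\omega^4m_\omega-\omega^{2}+2\omega\eta_\mu
=-(1+|\eta|^2)+\frac{\omega^2\vartheta^2}{1+\vartheta}
\longrightarrow4\eta_\mu^2-1-|\eta|^2 .$$
For $|\eta|\le\omega/2$ we have $1+\vartheta\ge1/4$, and this expression is bounded
by $C(1+|\eta|^2)$. For $|\eta|\ge\omega/2$ it is bounded by
$\omega^4m_\omega+C|\eta|^2$. Its integral against $|\hat a_\omega\hat b|$ over the
latter region is at most
$(\varepsilon_\omega(a_\omega)\varepsilon_\omega(b))^{1/2}+o(1)$, which tends to zero.
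Plancherel's theorem now gives
$$\int R(e_\omega a_\omega)\bar e_\omega b=\frac1{\omega^{2}}\int a_\omega b
+\frac{2\mathrm i}{\omega^{3}}\int(\partial_\mu a_\omega)b
+\frac1{\omega^{4}}\int(D_\mu a-a)b+o(\omega^{-4}).$$
Adding \eqref{second} proves (2).\hfill$\Box$

\medskip\noindent{\bf Proof of Lemma \ref{glue}.} Put $L=-\Delta+V$,
$u_k=u(\cdot-k)$, $Q_k=f_t(x,u_k)$, $G=L^{-1}$ and $G_k=(L-Q_k)^{-1}$. By (G), the
kernels of $G$ and of all $G_k$ are bounded by one function $\Gamma(x-y)$.

We have $|u|\le\Gamma*|f(x,u)|$, and $f(x,u)=o(|u|)$ at infinity. Hence the supremum
$s_M$ of $e^{\kappa\min\{|x|,M\}}|u(x)|$ satisfies $s_M\le C+s_M/2$, with $C$
independent of $M$. So $|u|+|Q_0|\le Ce^{-\kappa|x|}$. In what follows, sums run over
$S$ and constants do not depend on $S$. For $k\ne l$ we have
$|x-l|+|y-k|\ge D-|x-y|$, and therefore
\begin{equation}\label{overlap}
\sum_{k\ne l}e^{-\kappa|x-l|-\kappa|y-k|}
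\le Ce^{-\kappa D/2}e^{\kappa|x-y|/2}\sum_le^{-\kappa|x-l|/2}.
\end{equation}

Let $L_S=L-\sum Q_k$ and $R_S=G+\sum GQ_kG_k$. The kernel of $R_S$ is bounded by
$\Gamma+C\Gamma*\Gamma$. From $G_k=G+GQ_kG_k$ we get
$$L_SR_S=I-\sum_{k\ne l}Q_lGQ_kG_k .$$
By \eqref{overlap}, the last sum has norm $O(e^{-\kappa D/2})$ on both $L^\infty$ and
$L^2$. For large $D$, a Neumann series gives a right inverse $R'_S$ of $L_S$ which is
uniformly bounded on both spaces.

The function $\sum u_k+v$ solves the differential equation if
$v=R'_S\mathcal N(v)$, where
$$\mathcal N(v)=f\Big(x,\sum u_k+v\Big)-\sum f(x,u_k)-\sum Q_kv .$$
Since $f_{tt}$ is locally bounded, $|\mathcal N(0)|\le C\sum_{k\ne l}|u_ku_l|$. By
\eqref{overlap}, $\|\mathcal N(0)\|_\infty\le Ce^{-\kappa D/2}$, and
$\|\mathcal N(0)\|_2\le Ce^{-\kappa D/2}\sqrt m$ if $\#S=m$.

At each point, the sum of all $|u_k|$ except the one with the nearest center tends to
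zero uniformly as $D\to\infty$. Hence, for $\|v\|_\infty,\|v'\|_\infty\le\epsilon\le1$,
$$|\mathcal N(v)-\mathcal N(v')|\le(C\epsilon+o(1))|v-v'|\quad\text{pointwise}.$$
For small $\epsilon$ and large $D$, the map $R'_S\mathcal N$ is a contraction of this
ball. Let $v$ be its fixed point. If $S$ is finite, the iterates starting at $0$ also
converge in $L^2$, so $\|v\|_2\le C\|\mathcal N(0)\|_2$. The equation
$L_Sv=\mathcal N(v)$ gives the same bound in $H^2$. This proves
\eqref{bumps}.\hfill$\Box$

\begin{thebibliography}{99}
\small
\bibitem{A} N. Ackermann, A nonlinear superposition principle and multibump solutions
of periodic Schr\"odinger equations, J. Funct. Anal. 234 (2006), 277--320.
\bibitem{AW} N. Ackermann, T. Weth, Unstable normalized standing waves for the space
periodic NLS, Anal. PDE 12 (2019), 1177--1213.
\bibitem{AS} A. Agrachev, A. Sarychev, Navier--Stokes equations: controllability by
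means of low modes forcing, J. Math. Fluid Mech. 7 (2005), 108--152.
\bibitem{AL} S. Alama, Y. Y. Li, On ``multibump'' bound states for certain semilinear
elliptic equations, Indiana Univ. Math. J. 41 (1992), 983--1026.
\bibitem{ACM} F. Alessio, P. Caldiroli, P. Montecchiari, Genericity of the existence
of infinitely many solutions for a class of semilinear elliptic equations in $\R^N$,
Ann. Scuola Norm. Sup. Pisa 27 (1998), 47--68.
\bibitem{An} S. Angenent, The shadowing lemma for elliptic PDE, in: Dynamics of
Infinite Dimensional Systems, Springer, 1987, 7--22.
\bibitem{C} S. Chen, Multi-bump solutions for a strongly indefinite semilinear
Schr\"odinger equation without symmetry or convexity assumptions, Nonlinear Anal. 68
(2008), 3067--3102.
\bibitem{CR} V. Coti Zelati, P. H. Rabinowitz, Homoclinic type solutions for a
semilinear elliptic PDE on $\R^n$, Comm. Pure Appl. Math. 45 (1992), 1217--1269.
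\bibitem{F} H. Federer, Geometric Measure Theory, Springer, 1969.
\bibitem{FG} D. G. de Figueiredo, J.-P. Gossez, Strict monotonicity of eigenvalues and
unique continuation, Comm. Partial Differential Equations 17 (1992), 339--346.
\bibitem{H} D. Henry, Perturbation of the Boundary in Boundary-Value Problems of
Partial Differential Equations, Cambridge University Press, 2005.
\bibitem{KS} W. Kryszewski, A. Szulkin, Generalized linking theorem with an
application to a semilinear Schr\"odinger equation, Adv. Differential Equations 3
(1998), 441--472.
\bibitem{P} A. Pankov, Periodic nonlinear Schr\"odinger equation with application to
photonic crystals, Milan J. Math. 73 (2005), 259--287.
\bibitem{R} T. Ransford, Potential Theory in the Complex Plane, Cambridge University
Press, 1995.
\bibitem{ST} J.-C. Saut, R. Temam, Generic properties of nonlinear boundary value
problems, Comm. Partial Differential Equations 4 (1979), 293--319.
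\bibitem{S} \'E. S\'er\'e, Existence of infinitely many homoclinic orbits in
Hamiltonian systems, Math. Z. 209 (1992), 27--42.
\bibitem{Si} B. Simon, Schr\"odinger semigroups, Bull. Amer. Math. Soc. 7 (1982),
447--526.
\bibitem{U} S. Ushiki, Sur les liaisons-cols des syst\`emes dynamiques analytiques,
C. R. Acad. Sci. Paris 291 (1980), 447--449.
\bibitem{W} C. Wendl, Transversality and super-rigidity for multiply covered
holomorphic curves, Ann. of Math. 198 (2023), 93--230.
\end{thebibliography}

\end{document}
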